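\documentclass[preprint,prb,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The maximal Josephson current in superconductor - two dimensional
electron gas planar junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Upper bounds are derived for the DC Josephson current through $N$ channels
of a two dimensional electron gas (2DEG) covered by two superconductors.
Time-reversal symmetry is not assumed. It is shown that if the covered
regions are free of magnetic fields, no weak link has a larger critical
current than the short ballistic contact. This holds at every temperature,
and for any length, disorder, spin-orbit coupling and magnetic field in the
link. At zero temperature the maximum per channel is
$(e/\hbar)\gamma\Delta/(\gamma+\Delta)$, where $\gamma$ is the interface
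coupling. If the fields also act under the superconductors, the
zero-temperature current per channel is at most $Ce\varepsilon_g/\hbar$,
where $\varepsilon_g$ is the induced gap at zero field and $C\approx1.216$.
The same constant bounds the current for an arbitrary Bogoliubov-de Gennes
Hamiltonian at any temperature, without the Andreev approximation. It cannot
be lowered below $1.185$.
\end{abstract}

\keywords{critical current, Josephson effect, proximity effect,
two-dimensional electron gas, weak links}

\maketitle

\section{Introduction}

Josephson junctions with a two dimensional electron gas (2DEG) as the weak
link are now made with transparent interfaces and with a gate-controlled
number of channels \cite{TAN95,Sh16}. They are often operated in a magnetic
field and with strong spin-orbit coupling, for example as superconducting
diodes \cite{Ba22}. A basic characteristic of such a junction is the
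supercurrent which one channel can carry. In a short ballistic contact
between bulk superconductors with a gap $\Delta$, it equals $e\Delta/\hbar$
at temperature $T=0$ \cite{KO78,BvH91}. Volkov, Magn\'ee, van Wees and
Klapwijk \cite{VMWK95} studied the planar geometry, in which the
superconductors lie on top of the 2DEG and induce in it a gap
$\varepsilon_g$. For an interface of low transmittance they found that a
short ballistic contact carries $e\varepsilon_g/\hbar$ per channel.

At higher transmittance the induced pairing depends on energy, and it is
described by a tunneling self-energy \cite{McM68,KM11,KMSV}. Scattering in a
short link is covered by Beenakker's formula \cite{Be91}. Akhmerov
\cite{Ak26} has recently extended this formula to time-reversal symmetric
$s$-wave junctions of any length, in terms of frequency dependent
transmissions, and has used their analytic properties to bound the
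nonlinearity of the junction. When time-reversal symmetry is broken, such a
description is lost, and the current can exceed the ballistic value. In the
solution of Refs.~\onlinecite{DHM15,DPF22} for electrodes with a finite pair
momentum, it reaches $1.185\,e\Delta/\hbar$. To our knowledge, it has not
been established how large the current can be in the absence of this
symmetry, even when the symmetry is broken only in the link.

This question is the subject of the present paper. We will show that the
short ballistic contact has the largest critical current among all weak
links, magnetic or not, at any temperature and any interface transmittance
[Eq.~(\ref{main1})]. The corresponding step height at $T=0$ is given by
Eq.~(\ref{step}). We then allow arbitrary fields under the superconductors,
abandon the Andreev approximation, and obtain a bound which lies less than
$2.6\%$ above the value just quoted [Eqs.~(\ref{main2}) and (\ref{main3})].
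Throughout, the quasiparticles are taken to be noninteracting and in
equilibrium, and $\Delta$ denotes the gap of the superconductors at the given
temperature.

\section{The proximity effect and the model of the junction}

Let $z=x+iy$, $y>0$, be the complex energy, and let $\tau_\pm$, $\tau_z$ be
the Pauli matrices in electron-hole space. We introduce
\begin{equation}
g(\alpha,\varphi)=\tan\alpha+\frac{\hat\tau(\varphi)}{\cos\alpha},\qquad
\hat\tau(\varphi)=e^{i\varphi}\tau_++e^{-i\varphi}\tau_- .
\end{equation}
For $\alpha=a+i\beta$ and $Q=|\cos\alpha|^2=\cosh^2\beta-\sin^2a$, one has
\begin{equation}
\Im\tan\alpha=\frac{\sinh\beta\cosh\beta}{Q},\qquad
\Im\frac{1}{\cos\alpha}=\frac{\sin a\sinh\beta}{Q}.
\label{imag}
\end{equation}
A superconductor with phase $\varphi$ produces in the 2DEG the self-energy
$-\gamma g(\alpha_0,\varphi)$ \cite{McM68,KM11}. Here $\sin\alpha_0=z/\Delta$
and $\cos\alpha_0=\sqrt{\Delta^2-z^2}/\Delta$, and the root has a positive
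real part. In a covered region the energy $z$ is thus replaced by
\begin{equation}
A+B\hat\tau(\varphi),\qquad A=z+\gamma\tan\alpha_0,\quad
B=\gamma/\cos\alpha_0 .
\label{AB}
\end{equation}
The spectrum $A^2-B^2=\xi^2$, where $\xi$ is the kinetic energy, coincides
with that found in Ref.~\onlinecite{VMWK95} if $\gamma$ is identified with
the parameter $\varepsilon_{g0}$ of that paper. The covered region acts as a
superconductor with the gap function
\begin{equation}
\Delta_{\rm eff}(z)=\frac{zB}{A}
=\frac{\gamma\Delta}{\gamma+\sqrt{\Delta^2-z^2}} .
\label{Deff}
\end{equation}

The quasiclassical Green's function of this region is $g(\alpha,\varphi)$,
with
\begin{equation}
\sin\alpha=s(z)\equiv z/\Delta_{\rm eff}(z),\qquad \Im\alpha>0 .
\end{equation}
Eq.~(\ref{imag}) gives $\Im A>|\Im B|$, so that $s=A/B$ never lies in
$[-1,1]$. Hence $\alpha(z)$ is analytic for $y>0$. We fix its branch by
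taking it imaginary on the imaginary axis; then
$\alpha(-z^*)=-\alpha(z)^*$. The function
\begin{equation}
b(z)=e^{2i\alpha(z)}
\end{equation}
is the product of two Andreev reflection amplitudes. It has no zeros,
satisfies $|b|<1$, and decreases as $|z|^{-4}$.

We will need the behavior of $\alpha=a+i\beta$ on the real axis. On
$[0,\Delta]$ the function $s(x)$ is strictly concave, with $s(0)=0$,
$s(\Delta)=1$ and $s'(\Delta)=-\infty$. It therefore equals unity at exactly
one interior point, which is the induced gap $\varepsilon_g$:
\begin{equation}
\frac{1}{\varepsilon_g}=\frac1\Delta
\left(1+\frac{\sqrt{\Delta^2-\varepsilon_g^2}}{\gamma}\right).
\label{gap}
\end{equation}
For $|x|<\varepsilon_g$, $\alpha$ is real and grows with nonzero slope from
$-\pi/2$ to $\pi/2$. For $\varepsilon_g\le x\le\Delta$, $a=\pi/2$. For
$x>\Delta$ we have $\sin a\cosh\beta=x/\Delta$ and
$\cos a\sinh\beta=-x\sqrt{x^2-\Delta^2}/\gamma\Delta$. Hence $\pi/2<a<\pi$
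and
\begin{equation}
\frac{1}{\sin^2a}-\frac{x^2-\Delta^2}{\gamma^2\cos^2a}
-\frac{\Delta^2}{x^2}=0 .
\end{equation}
At fixed $a$ the left side is concave in $x^2$ and positive at $x=\Delta$,
so each value of $a$ is taken at most once. Thus $a(x)$ increases strictly
from $\pi/2$ to $\pi$ as $x$ goes from $\Delta$ to infinity.

Consider now the junction. We describe its normal state by an arbitrary
Hermitian matrix $h$ on a finite set of orbitals, including spin. The bounds
will not depend on the number of orbitals. A cross section of the weak link
divides the orbitals into a left and a right part. We say that the junction
has $N$ channels if the block of $h$ connecting the two parts has rank at
most $2N$. For an adiabatic constriction, $N$ is the number of open
spin-degenerate subbands. Closed subbands must be counted if tunneling
through them is retained.

The inverse Green's function is
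\begin{equation}
M(z,\phi)=z-\begin{pmatrix}h&0\\0&-\sigma_yh^*\sigma_y\end{pmatrix}
+\Pi_L+\Pi_R ,
\end{equation}
where $\Pi_j$ acts on side $j$ and contains the phase
$\varphi_{L,R}=\pm\phi/2$. We consider three cases.

(a) \emph{Arbitrary weak link.} The matrix $h$ describes the uncovered part
of the 2DEG. The covered regions are wide, free of fields, and treated in the
Andreev approximation, as in Ref.~\onlinecite{VMWK95}. Then
$\Pi_j=\Gamma_j\otimes g(\alpha,\varphi_j)$, where the coupling matrices
$\Gamma_j\ge0$ are arbitrary.

(b) \emph{Arbitrary 2DEG.} The matrix $h$ describes the whole 2DEG, so the
covered parts may also contain disorder and fields, and the Fermi energy is
arbitrary. Then $\Pi_j=\gamma P_j\otimes g(\alpha_0,\varphi_j)$, where
$0\le P_j\le1$ is the local coupling in units of its largest value $\gamma$.
The symbol $\varepsilon_g$ still denotes the solution of Eq.~(\ref{gap}).

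(c) \emph{Arbitrary pair potential.} Here
$\Pi_j=e^{i\varphi_j}d_j\tau_++e^{-i\varphi_j}d_j^\dagger\tau_-$, where the
matrices $d_j$ are restricted only by $\|d_j\|\le\Delta_s$. This is a general
Bogoliubov-de Gennes Hamiltonian with no pairing across the chosen cross
section. The pairing may have any symmetry and any spatial profile, for
instance the self-consistent one.

Up to terms independent of $\phi$, the free energy $F$ and the current are
\cite{BB97}
\begin{equation}
F=-T\sum_{n\ge0}\ln|{\cal D}(i\omega_n,\phi)|,\qquad
I=\frac{2e}{\hbar}\frac{\partial F}{\partial\phi},
\label{free}
\end{equation}
where ${\cal D}=\det M$ and $\omega_n=(2n+1)\pi T$. We write
$\Delta_n=\Delta_{\rm eff}(i\omega_n)$ in cases (a) and (b), and
$\Delta_n=\Delta_s$ in case (c). Values at $T=0$ are understood as limits.

\section{The zeros of the determinant and the DC Josephson effect}

Let us continue $\phi$ to complex values and put $\vartheta=\Im\phi/2$. The
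matrix $M$ is invertible whenever $\Im M=(M-M^\dagger)/2i$ is positive
definite. For any numbers $A'$ and $B'$, the eigenvalues of
$\Im[A'+B'\hat\tau(\varphi_j)]$ are
\begin{equation}
\Im A'\pm\left[(\Im B')^2+|B'|^2\sinh^2\vartheta\right]^{1/2}.
\label{eig}
\end{equation}
In case (a), Eqs.~(\ref{imag}) and (\ref{eig}) give $\Im g\ge0$ for
$|\vartheta|\le\Im\alpha$, and then $\Im M\ge y$. In case (c),
$\Im M\ge y-\Delta_s|\sinh\vartheta|$. In case (b),
\[
\Im M=y(1-P_L-P_R)+\sum_jP_j\otimes\Im[A+B\hat\tau(\varphi_j)] .
\]
This is positive definite if
\[
\sinh^2\vartheta<\frac{Qy^2}{\gamma^2}
+\frac{2y}{\gamma}\sinh\beta\cosh\beta+\sinh^2\beta ,
\]
where $Q$ and $\beta$ now refer to $\alpha_0$. Since $\cosh\beta\ge\sqrt Q$
and $\sinh\beta\ge y/\Delta$, the right side is at least
$(y\sqrt Q/\gamma+y/\Delta)^2$. We conclude that ${\cal D}\ne0$ in the strip
$|\Im\phi|<2\theta(z)$, where
\begin{equation}
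\begin{array}{ll}
\theta=\Im\alpha(z)&\text{in case (a)},\\[2pt]
\sinh\theta=(y/\Delta)\left(1+|\Delta^2-z^2|^{1/2}/\gamma\right)\quad
&\text{in case (b)},\\[2pt]
\sinh\theta=y/\Delta_s&\text{in case (c)}.
\end{array}
\label{theta}
\end{equation}
We put $\rho(z)=e^{-2\theta(z)}$. In all three cases $\rho(-z^*)=\rho(z)$,
and $\theta_n=\theta(i\omega_n)$ satisfies
$\sinh\theta_n=\omega_n/\Delta_n$.

Next we count the zeros. The transformation $\exp(i\varphi_j\tau_z/2)$ on
side $j$ brings $M$ to the form $M_0+e^{i\phi/2}V_++e^{-i\phi/2}V_-$. Each of
$V_\pm$ consists of one electron and one hole hopping block, and so has rank
at most $4N$. Hence ${\cal D}$ contains only the powers $-4N,\dots,4N$ of
$e^{i\phi/2}$. Odd powers are absent, because the sign of $e^{i\phi/2}$ is
reversed by changing the sign of all orbitals on the left. Therefore
$\zeta^{2N}{\cal D}$ is a polynomial of degree at most $4N$ in
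$\zeta=e^{i\phi}$.

For real $\phi$ and $0\le t\le1$, the matrix $(1-t)M+it$ has a positive
imaginary part and is invertible. Thus ${\cal D}$ does not wind around the
origin as $\phi$ runs over a period, and exactly $2N$ zeros of the polynomial
lie inside the unit circle. No zero lies in $\rho<|\zeta|<1/\rho$. We obtain
\begin{equation}
{\cal D}=c(z)\prod_{j=1}^{2N}(1-\lambda_j^+\zeta)(1-\lambda_j^-/\zeta),
\qquad|\lambda_j^\pm(z)|\le\rho(z),
\label{factor}
\end{equation}
where some of the $\lambda_j^\pm$ may vanish. For time-reversal symmetric
$s$-wave junctions, the $\lambda_j^\pm(i\omega_n)$ are real and nonpositive,
and Eq.~(\ref{factor}) becomes the representation of
Ref.~\onlinecite{Ak26} with transmissions $-4\lambda/(1-\lambda)^2$. In
general they are complex. The use of a zero-free region to bound a derivative
is familiar from the theory of polynomials \cite{Ma69}.

For real $\phi$ we define
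\begin{equation}
w_\pm(z)=\frac{1}{2N}\sum_{j=1}^{2N}
\frac{1+\lambda_j^\pm\zeta^{\pm1}}{1-\lambda_j^\pm\zeta^{\pm1}},\qquad
w(z)=\frac{w_-(z)+w_+(-z^*)^*}{2}.
\end{equation}
These functions are analytic for $y>0$. Indeed, each sum over zeros can be
written as a contour integral of the logarithmic derivative of the
polynomial, taken over a circle in the zero-free annulus. Since
$\partial_\phi\ln{\cal D}=-iN(w_+-w_-)$, Eq.~(\ref{free}) gives
\begin{equation}
I=\frac{4NeT}{\hbar}\sum_{n\ge0}\Im w(i\omega_n).
\label{current}
\end{equation}
The map $(1+\lambda)/(1-\lambda)$ takes $|\lambda|\le\rho$ onto a disk
symmetric about the real axis, and $w$ is an average of points of this disk.
Therefore
\begin{equation}
\left|\frac{w-1}{w+1}\right|\le\rho,\qquad\text{or equivalently}\qquad
|w-1-\rho R|\le R,\quad R=\frac{2\rho}{1-\rho^2}.
\label{disk}
\end{equation}
All properties of the junction now enter through one analytic function
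subject to Eq.~(\ref{disk}).

The short ballistic contact is obtained in case (a) by taking $2N$ orbitals
on each side, joined in pairs by a hopping $t$, with $\Gamma_j=t\to\infty$.
Using $\tau_zg\tau_z=-g^{-1}$, we find
\[
{\cal D}\propto\det[g(\alpha,\phi/2)+g(\alpha,-\phi/2)]^{2N}
\propto[(1+b\zeta)(1+b/\zeta)]^{2N}.
\]
Thus $\lambda_j^\pm=-b$, and $w$ equals
\begin{equation}
w_\chi=\frac{1+be^{i\chi}}{1-be^{i\chi}},\qquad\chi=\pi-\phi .
\end{equation}
Eq.~(\ref{current}) then becomes the Kulik-Omel'yanchuk formula \cite{KO78}
with a frequency dependent gap. The critical current of this contact is
$NI_0(T)$, where
\begin{equation}
I_0(T)=\frac{2eT}{\hbar}\max_{0<\phi<\pi}\sum_{n\ge0}
\frac{\Delta_n^2\sin\phi}{\omega_n^2+\Delta_n^2\cos^2(\phi/2)} .
\label{I0}
\end{equation}

Two bounds follow at once in all three cases. Let $I_k$ be the amplitude of
the $k$th harmonic of $I(\phi)$. Expanding the logarithm of
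Eq.~(\ref{factor}) in powers of $\zeta$, and using
$1-\rho\le|1-\lambda\zeta^{\pm1}|\le1+\rho$, we get
\begin{equation}
I_k\le\frac{8NeT}{\hbar}\sum_{n\ge0}e^{-2k\theta_n},\qquad
\max_\phi F-\min_\phi F\le2NT\sum_{n\ge0}
\ln\left(1+\frac{\Delta_n^2}{\omega_n^2}\right).
\label{harm}
\end{equation}
Both are equalities for the ballistic contact.

The current itself cannot be bounded in this way. Termwise use of
Eq.~(\ref{disk}) gives $|I|\le(4NeT/\hbar)\sum_n1/\sinh2\theta_n$, which
diverges logarithmically as $T\to0$. We must use the fact that analyticity
relates the values of $w$ at different frequencies.

\section{The critical current of an arbitrary weak link}

Consider case (a), in which $\rho=|b|$. By Eq.~(\ref{disk}),
\begin{equation}
w=\frac{1+bf}{1-bf},\qquad|f(z)|\le1,
\end{equation}
with $f$ analytic for $y>0$. We will show that no such $f$ gives a larger sum
in Eq.~(\ref{current}) than the best constant $f=e^{i\chi}$.

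Let $\chi\in(0,\pi)$ maximize $\sum_n\Im w_\chi(i\omega_n)$. We introduce
\begin{equation}
u(z)=\frac{1}{2i}\frac{\partial w_\chi}{\partial\chi}
=\frac{be^{i\chi}}{(1-be^{i\chi})^2},\qquad
\Im u=\frac{|b|(1-|b|^2)\sin(\chi+2a)}{|1-be^{i\chi}|^4},
\label{u}
\end{equation}
and write $u_n=u(i\omega_n)$. Stationarity in $\chi$, and the fact that $a=0$
on the imaginary axis, give
\begin{equation}
\sum_{n\ge0}\Re u_n=0,\qquad\Im u_n>0 .
\label{stat}
\end{equation}
If $f$ is not identically $e^{i\chi}$, the function
$m=(1+fe^{-i\chi})/(1-fe^{-i\chi})$ is analytic and $\Re m\ge0$. Direct
substitution shows that
\begin{equation}
w_\chi-w=4uY,\qquad Y=\frac{1}{w_\chi+m},\qquad\Re Y>0 .
\end{equation}

The function $iY$ maps the upper half plane into itself. By the
Herglotz-Nevanlinna theorem \cite{Akh65}, it has the form
\begin{equation}
iY(z)=p_0+p_1z+\int\left(\frac{1}{E-z}-\frac{E}{1+E^2}\right)d\mu(E),
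\end{equation}
where $p_0$ is real, $p_1\ge0$, and $\mu$ is a positive measure with
$\int d\mu/(1+E^2)<\infty$. At $z=i\omega_n$ the integrand is at most
$(\omega_n+1/\omega_n)/(1+E^2)$ in modulus, while $u_n=O(\omega_n^{-4})$. We
may therefore sum over $n$ under the integral. The real constants drop out
because of Eq.~(\ref{stat}), and we obtain
\begin{equation}
\sum_{n\ge0}\Im[w_\chi(i\omega_n)-w(i\omega_n)]
=4p_1S+4\int K(E)\,d\mu(E),
\label{diff}
\end{equation}
where
\begin{equation}
S=\sum_{n\ge0}\omega_n\Im u_n>0,\qquad
K(E)=\sum_{n\ge0}\Re\frac{u_n}{i\omega_n-E}.
\end{equation}

It remains to show that $K(E)>0$ for all real $E$. This function is
continuous, and $K(0)=\sum_n\Im u_n/\omega_n>0$. It is therefore enough to
show that it has no zeros. We do this by the method of Chebyshev systems
\cite{KS66}.

Consider first $u$ on the real axis, using the properties of $\alpha$ found
in Sec.~II. For $|x|<\varepsilon_g$ it is real. Its only pole is a double
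pole at the Andreev level $x_A$, where $2\alpha(x_A)=-\chi$. For
$|x|>\varepsilon_g$, the quantity $2|a|$ grows monotonically from $\pi$ to
$2\pi$. Define $x_+>\Delta$ by $2a=2\pi-\chi$, and $x_-<-\Delta$ by
$2a=-\pi-\chi$. Then Eq.~(\ref{u}) gives
\begin{equation}
\Im u\le0\ \text{ for }x_-<x<x_+,\qquad
\Im u>0\ \text{ for }x<x_-\text{ and for }x>x_+ .
\label{signs}
\end{equation}

Fix $E$, write $\kappa(x)=\tanh(x/2T)$, and consider the real functions
\begin{equation}
\Phi(x)=c_1+c_2x+(c_3+c_4x)\kappa(x)
+c_5\frac{\kappa(x)-\kappa(E)}{x-E}.
\end{equation}
The product $(x-E)(e^{x/T}+1)\Phi(x)$ has the form $q_1(x)e^{x/T}+q_2(x)$,
where $q_1$ and $q_2$ are polynomials of degree at most two. They vanish
together only if all $c_i=0$. By Rolle's theorem, applied three times, a
nonzero function of this form has at most five real zeros, counted with
multiplicity. One of them is due to the factor $x-E$. Hence a nontrivial
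$\Phi$ has at most four real zeros.

We choose the five coefficients, not all zero, so that
\[
\Phi(x_-)=\Phi(x_+)=\Phi(x_A)=\Phi'(x_A)=0 .
\]
These four zeros exhaust the allowed number, so $\Phi$ changes sign at
$x_\pm$ and nowhere else. We take the overall sign so that $\Phi<0$ outside
$[x_-,x_+]$. Since $\Phi(x)/|x|\to c_4\pm c_2$ as $x\to\pm\infty$, it follows
that $c_4\le0$. From Eq.~(\ref{signs}) we also have $\int\Phi\,\Im u\,dx<0$.

The product $\Phi u$ is continuous up to the real axis, because the double
zero of $\Phi$ cancels the pole of $u$. On semicircles of radius $2\pi Tl$,
with $l$ an integer, it is $O(l^{-3})$. In the upper half plane its only
singularities are the poles of $\kappa$ at $i\omega_n$, where $\kappa$ has
residue $2T$. Closing the contour and using Eq.~(\ref{stat}), we find
\begin{equation}
0>\int_{-\infty}^{\infty}\Phi\,\Im u\,dx=4\pi T\,[-c_4S+c_5K(E)] .
\end{equation}
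As $-c_4S\ge0$, this requires $K(E)\ne0$.

Thus $K>0$, and the right side of Eq.~(\ref{diff}) is nonnegative. Replacing
$f(z)$ by $f(-z^*)^*$ reverses the sign of the current and gives the opposite
inequality. We arrive at the first main result. In case (a), for every weak
link with $N$ channels and for all $\phi$, $T$ and $\gamma/\Delta$,
\begin{equation}
|I(\phi)|\le NI_0(T).
\label{main1}
\end{equation}
The bound cannot be improved, since the short ballistic contact reaches it.

Let us find the step height at $T=0$. Each term of Eq.~(\ref{I0}) increases
with $\Delta_n$, and $\Delta_n\le\varepsilon_J\equiv\Delta_{\rm eff}(0)$. For
a constant gap $\varepsilon_J$, the expression being maximized equals
$(e\varepsilon_J/\hbar)\sin(\phi/2)\tanh[\varepsilon_J\cos(\phi/2)/2T]$.
Hence $I_0(T)\le e\varepsilon_J/\hbar$. On the other hand, at fixed $\phi$
and $T\to0$, the substitution $\omega=t\cos(\phi/2)$ turns that expression
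into
\[
\frac{2e}{\pi\hbar}\sin\frac{\phi}{2}\int_0^\infty
\frac{\Delta_{\rm eff}^2(i\omega)\,dt}{t^2+\Delta_{\rm eff}^2(i\omega)} .
\]
This tends to $e\varepsilon_J/\hbar$ as $\phi\to\pi$. Therefore
\begin{equation}
I_0(0)=\frac{e\varepsilon_J}{\hbar}
=\frac{e}{\hbar}\,\frac{\gamma\Delta}{\gamma+\Delta}.
\label{step}
\end{equation}
For $\gamma\ll\Delta$ we recover the step $e\varepsilon_g/\hbar$ of
Ref.~\onlinecite{VMWK95}. In general the step is lower than this value. For
example, at $\gamma=2\Delta$ one has $\varepsilon_J=0.667\Delta$ and
$\varepsilon_g=0.752\Delta$.

Eq.~(\ref{main1}) also holds for electrodes with a constant gap,
$\Delta_n=\Delta$. To see this, we let $\gamma\to\infty$ at fixed $f$ in the
inequality just proved. The limit can be taken term by term, since
$b(i\omega_n)\le\Delta^2/4\omega_n^2$. Case (b) is formally of this type,
with $\Gamma_j=\gamma P_j$. So, whatever the fields in the 2DEG, the current
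of a planar junction never exceeds the critical current of a ballistic
contact between the bulk superconductors themselves. In particular,
$|I|\le Ne\Delta/\hbar$.

\section{The critical current with a magnetic field under the superconductors}

For $\gamma\ll\Delta$ the last bound is far above $Ne\varepsilon_g/\hbar$,
and in case (c) it does not apply. We therefore return to Eq.~(\ref{disk}) in
cases (b) and (c). Now $\rho$ is not the modulus of an analytic function. We
will use instead an integral along a curve in the complex energy plane, a
device that goes back to Pleijel's estimate of spectral functions \cite{Pl63}.

For $\eta>0$ we define
\begin{equation}
W(z)=\int_z^{z+i\infty}[w(z')-1]\,dz',\qquad
J(E)=-\Re W(E+i\eta)=\int_\eta^\infty\Im w(E+iy)\,dy .
\end{equation}
By Eqs.~(\ref{theta}) and (\ref{disk}), $w-1=O(y^{-2})$ and $W=O(y^{-1})$
uniformly in $x$. The probability density $n_T(E)=1/[4T\cosh^2(E/2T)]$ has
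double poles with principal parts $-T/(E-i\omega_n)^2$. We integrate
$n_T(E)W(E+i\eta)$ over $E$, shift the contour upward, and use $W'=1-w$. This
gives
\begin{equation}
\int n_T(E)J(E)\,dE=2\pi T\sum_{n\ge0}\Im w(i\omega_n+i\eta).
\label{thermal}
\end{equation}
As $\eta\to0$, the right side tends to $\pi\hbar I/2Ne$.

To estimate $J(E)$ we introduce an energy $\delta$ and the function
$\rho_\delta(y)=\exp[-2\operatorname{arsinh}(y/\delta)]$. We move the path of
integration from the vertical line to the curve $z=E+X(y)+iy$, $y\ge\eta$,
where
\begin{equation}
X(\eta)=0,\qquad X'(y)=\frac{\rho_\delta}{\sqrt{1-\rho_\delta^2}} .
\label{curve}
\end{equation}
With the substitution $v=\rho_\delta^{1/2}$ we find
\begin{equation}
0\le X(y)\le\frac{\delta}{2}\int_0^1\frac{1+v^2}{\sqrt{1-v^4}}\,dv
=\frac{\pi}{4}C\delta<0.956\,\delta ,
\label{Xmax}
\end{equation}
where
\begin{equation}
C=\frac{2}{\pi}\int_0^1\sqrt{\frac{1+v^2}{1-v^2}}\,dv=1.2160\ldots
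\label{C}
\end{equation}
The horizontal displacement is bounded, so the deformation is allowed, and
\begin{equation}
J(E)=\int_\eta^\infty\left[\Im w-X'(\Re w-1)\right]dy ,
\end{equation}
with $w$ taken on the curve.

Suppose that $\rho(z)\le\rho_\delta(y)$ on this curve. Then $w$ lies in the
disk (\ref{disk}) with $\rho=\rho_\delta$, and the integrand does not exceed
\[
R\sqrt{1+X'^2}-\rho_\delta RX'=R\sqrt{1-\rho_\delta^2}=2X' .
\]
The slope in Eq.~(\ref{curve}) was chosen to minimize the left side. The
mirror curve $z=E-X(y)+iy$ gives the same estimate for $-J$. Hence
\begin{equation}
|J(E)|\le\frac{\pi}{2}C\delta ,
\label{Jbound}
\end{equation}
provided that $\rho\le\rho_\delta$ on both curves.

In case (c) this condition holds everywhere with $\delta=\Delta_s$.
Eqs.~(\ref{thermal}) and (\ref{Jbound}) then give the second main result. For
any Bogoliubov-de Gennes Hamiltonian with $N$ channels, at any temperature,
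\begin{equation}
|I(\phi)|\le C\,N\frac{e\Delta_s}{\hbar}.
\label{main2}
\end{equation}
The Fermi energy, the hopping amplitudes and the fields do not enter.

In case (b) the condition holds everywhere with $\delta=\Delta$. For
$|E|\le\varepsilon_g/25$ we can take $\delta=\varepsilon_g$ instead. Indeed,
by Eq.~(\ref{Xmax}) both curves then stay in the strip $|x|<\varepsilon_g$.
There $|\Delta^2-z^2|\ge\Delta^2-\varepsilon_g^2$, so that
Eqs.~(\ref{theta}) and (\ref{gap}) give $\sinh\theta\ge y/\varepsilon_g$. The
remaining values of $E$ have a weight at most $2\exp(-\varepsilon_g/25T)$ in
Eq.~(\ref{thermal}). Therefore, for an arbitrary 2DEG and arbitrary
$\gamma/\Delta$,
\begin{equation}
|I(\phi)|\le C\,\frac{Ne}{\hbar}
\left[\varepsilon_g+2(\Delta-\varepsilon_g)e^{-\varepsilon_g/25T}\right],
\label{main3}
\end{equation}
and at $T=0$ the critical current is at most $CNe\varepsilon_g/\hbar$.

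Let us compare these bounds with the solution of Davydova, Prembabu and Fu
\cite{DPF22}. They consider one ballistic channel, in the Andreev limit,
between electrodes with pair potentials $\Delta_se^{2iqx}$ and
$\Delta_se^{2iqx+i\phi}$ (here $x$ is the coordinate along the channel). For
a Doppler shift $0\le\epsilon=\hbar qv_F<\Delta_s$, the current at $T=0$ is
\begin{equation}
I=\frac{e}{\hbar}\left[\Delta_s\sin\frac{\phi}{2}\,
\operatorname{sgn}\left(\Delta_s\cos\frac{\phi}{2}-\epsilon\right)
+\frac{2\epsilon}{\pi}\right].
\end{equation}
Its supremum over $\phi$ is
$(e/\hbar)[(\Delta_s^2-\epsilon^2)^{1/2}+2\epsilon/\pi]$. At
$\epsilon=2\Delta_s/\sqrt{\pi^2+4}$ this equals
\begin{equation}
\sqrt{1+4/\pi^2}\;\frac{e\Delta_s}{\hbar}
=1.1854\ldots\times\frac{e\Delta_s}{\hbar}.
\end{equation}
This junction is a limit of case (c). It is also a limit of case (b) with
$\gamma\ll\Delta$, in which the Doppler shift is produced by a vector
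potential in the covered 2DEG. Hence the constant in Eqs.~(\ref{main2}) and
(\ref{main3}) cannot be replaced by any number below $1.185$. This also shows
that the absence of fields under the superconductors is essential for
Eq.~(\ref{main1}).

\section{Conclusions}

We have determined how large the Josephson current of an $N$ channel planar
junction can be when time-reversal symmetry is not required. If the fields
are confined to the weak link, the answer is exact at all temperatures and
interface transmittances. It is the critical current of the short ballistic
contact, and at $T=0$ it grows with $N$ in steps of
$(e/\hbar)\gamma\Delta/(\gamma+\Delta)$. No combination of resonances,
spin-orbit coupling and magnetic texture in the link can raise the critical
current above this value in either direction.

A field which acts under the superconductors can raise it, but at $T=0$ not
beyond about $1.216\,Ne\varepsilon_g/\hbar$, and never beyond
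$Ne\Delta/\hbar$. The harmonics of the current and the Josephson energy
barrier remain bounded by their ballistic values even then. We have not found
the best constant for the current in this case. It lies between
$\sqrt{1+4/\pi^2}$ and the value $C$ of Eq.~(\ref{C}), which differ by less
than $2.6\%$.

\end{document}
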